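\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mesh}{mesh}
\DeclareMathOperator{\im}{Im}
\newcommand{\Chat}{\widehat{\mathbb C}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}

\title{Schottky uniformization of Riemann surfaces of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the retrosection theorem for the infinitely generated Schottky groups of Basmajian and Matsuzaki, whose limit sets are required to be totally disconnected. A Riemann surface of infinite genus with no planar ends is uniformized by such a group if and only if its Fuchsian group is of the first kind. The uniformization is conformal, and no bound on the geometry of the surface is assumed. We also show that the Fuchsian uniformization of such a surface is a limit of Schottky uniformizations.
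\end{abstract}

\maketitle

\section{Introduction and statement of results}

By Koebe's retrosection theorem, every closed Riemann surface is uniformized by a Schottky group. In this paper we determine when the same is true for a surface of infinite genus with no planar ends. We first recall the groups in question, which were introduced by Basmajian and Matsuzaki \cite{BM}.

Let $\cC=\{C_i,C_i'\}_{i\in\mathbb N}$ be disjoint Jordan curves in $\Chat$ that bound disjoint open discs $\Int(C_i)$, $\Int(C_i')$. The family is an \emph{admissible configuration} if none of its curves contains an accumulation point of the others. We write $\Ext(C)$ for the other side of a curve $C$, and $\Ext(\cC)^\circ$ for the interior of $\bigcap_{C\in\cC}\Ext(C)$.

\begin{definition}[\cite{BM}]
A Kleinian group $G=\langle g_i:i\in\mathbb N\rangle$ is a \emph{Schottky group} if its limit set $\Lambda(G)$ is totally disconnected and, for some admissible configuration $\cC$, we have $g_i(\Ext(C_i))=\Int(C_i')$ and $\Ext(\cC)^\circ$ is a fundamental domain for $G$ in $\Omega(G)=\Chat\setminus\Lambda(G)$. It is \emph{classical} if the curves can be taken to be circles.
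\end{definition}

Building on work of Maitani and Taniguchi \cite{MT}, Basmajian and Matsuzaki proved that a surface of infinite genus with no planar ends and with a \emph{bounded pants decomposition} is quasiconformally uniformized by a classical Schottky group \cite[Theorem B]{BM}. They also found an obstruction: the Fuchsian group of any surface with a quasiconformal Schottky uniformization is of the first kind \cite[Lemma 7.5]{BM}. Hidalgo \cite{H} then gave a retrosection theorem for all surfaces of the first kind without planar ends, using a wider class of groups whose limit sets may contain continua and whose regions of discontinuity may be disconnected. He suggested, tentatively, that the groups of \cite{BM} do not suffice for this purpose. We show that they do.

\vskip10pt
\noindent{\bf Theorem A} (Theorem \ref{main}){\bf .}
{\it Let $R=\Delta/\Gamma$ be a Riemann surface of infinite genus with no planar ends, where $\Delta$ is the unit disc. The following are equivalent.
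\begin{enumerate}
\item $R$ is conformally equivalent to $\Omega(G)/G$ for a Schottky group $G$.
\item $R$ is quasiconformally equivalent to $\Omega(G)/G$ for a Schottky group $G$.
\item $\Gamma$ is of the first kind.
\end{enumerate}
The group in $(1)$ can be chosen so that the spherical diameter of $C_i\cup C_i'$ tends to $0$.}
\vskip10pt

The new implication is $(3)\Rightarrow(1)$. Among surfaces of infinite genus without planar ends, it covers all parabolic surfaces, all regular covers of closed surfaces, and all surfaces with injectivity radius bounded above. Even bounded geometry does not imply a bounded pants decomposition \cite{BPV}.

The proof also shows that Schottky uniformizations come arbitrarily close to the Fuchsian one.

\vskip10pt
\noindent{\bf Theorem B} (Theorem \ref{main}){\bf .}
{\it If $R$ is as above and $\Gamma$ is of the first kind, there are Schottky groups $G_n$ uniformizing $R$ whose covering maps $\Delta\to\Omega(G_n)$ converge locally uniformly to the identity.}
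\vskip10pt

The last assertion of Theorem A implies condition $(\ast)$ of \cite{BM}. By \cite[Theorem A]{BM}, the manifold $(\mathbb H^3\cup\Omega(G))/G$ is then a handlebody, and we obtain the following.

\vskip10pt
\noindent{\bf Corollary C.}
{\it Every Riemann surface of infinite genus and of the first kind with no planar ends is the conformal boundary of a hyperbolic handlebody of infinite genus.}
\vskip10pt

We do not claim that our groups are classical, even up to quasiconformal conjugacy. Obstructions to classical uniformization are discussed in \cite[\S7.1]{BM}.

In contrast with the closed case, the curves along which $R$ is cut cannot be prescribed. Attach handles to the disc along small circles that accumulate on all of $\partial\Delta$. If the cuts are made inside the handles, the perforated disc lifts to the planar cover, and its outer boundary produces a continuum in the complement. We therefore construct the curves together with the group. Starting from the Fuchsian group, we repeatedly make a small perturbation in which distant handles of $R$ are used to break up the round discs in the complement of the cover.

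Several ideas in the proof come from earlier work. The intermediate groups are Koebe groups in the sense of Maskit \cite{M}, and we deform them by Sibner's reflection method \cite{Si}. The estimate in Proposition \ref{pinch} is in the spirit of Schramm's transboundary extremal length \cite{Sc}. Filling a component of the region of discontinuity by doubling across a circle packing is due to Brooks \cite{Br}. Purcell and Souto \cite{PS} combined this with Dehn filling to realize prescribed geometric limits. In our setting the conformal boundary must remain the given surface $R$.

\vskip10pt
\noindent{\bf Plan of the paper:} Section \ref{basics} introduces Koebe uniformizations and the operations we perform on them. In section \ref{pinching} we find subsurfaces of large genus that can be pinched with little effect. Section \ref{blocks} constructs hyperbolic $3$-manifolds from circle packings. These two ingredients give the inductive step in section \ref{step}, and we pass to the limit in section \ref{limit}.

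\section{Definitions and basics}\label{basics}

We write $d$ for hyperbolic distance, and say that $S=\Delta/\Gamma$ is of the first kind if $\Gamma$ is. Equivalently, $S$ has no border arc. This property is quasiconformally invariant. It persists if we cut $S$ along finitely many closed curves and attach punctured discs. A surface of the first kind is exhausted by connected subsurfaces of finite area with geodesic boundary; see \cite{BS}.

\subsection{Uniformizations}
A \emph{uniformization} of $S=\Delta/\Gamma$ is a locally injective meromorphic function $f$ on $\Delta$, together with a homomorphism $\rho$ from $\Gamma$ to the M\"obius group, such that
\[
f\circ\gamma=\rho(\gamma)\circ f\quad(\gamma\in\Gamma),\qquad f(z)=f(w)\ \Rightarrow\ w\in\Gamma z .
\]
Then $G=\rho(\Gamma)$ acts freely and properly discontinuously on $\Omega=f(\Delta)$, and $\Omega/G=S$. When $f(0)=\infty$, we let $\mesh(f)$ be the supremum of the Euclidean diameters of the components of $\Chat\setminus\Omega$. Convergence of uniformizations means locally uniform convergence.

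\begin{lem}\label{closed}
Suppose that uniformizations $f_n$ of $S$ converge to a non-constant map $f$. Then $f$ is a uniformization, $\rho_n\to\rho$, and $\rho(\gamma)=1$ implies $\rho_n(\gamma)=1$ for all large $n$. If $f_n(0)=\infty$ and $\mesh(f)<\varepsilon$, then $\mesh(f_n)<\varepsilon$ for all large $n$.
\end{lem}

\begin{proof}
By Hurwitz's theorem $f$ is injective on every disc that embeds in $S$. It follows that the $\rho_n$ converge and that $f$ is equivariant. If $f(z)=f(w)$, there are $z_n\to z$ with $f_n(z_n)=f_n(w)$. Then $z_n\in\Gamma w$, so $z_n=z$ for large $n$. Thus $f$ is a uniformization. Taking $w=\gamma z$ and using that $G_n$ acts freely gives the statement about kernels.

If $\mesh(f)<\varepsilon'<\varepsilon$, some compact subset of $\Omega$ meets every continuum of diameter at least $\varepsilon'$. Otherwise a Hausdorff limit of such continua would avoid $\Omega$. This compact set lies in $f_n(\Delta)$ for large $n$.
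\end{proof}

We say that uniformizations $f_n$ of surfaces $S_n$ \emph{approximate} a uniformization $f$ of $S$ if there are quasiconformal diffeomorphisms $g_n:S\to S_n$, with maximal dilatations tending to $1$, whose lifts satisfy $f_n\circ\tilde g_n\to f$ locally in $C^1$. We use $g_n$ to identify curves and subsurfaces of $S_n$ with those of $S$.

\subsection{Koebe uniformizations}
A \emph{piece} is a pair $(H,U)$, where $H$ is a torsion-free Kleinian group and $U$ is an invariant component of $\Omega(H)$. We allow $(\{1\},\Chat)$. A \emph{socket} is a smoothly bounded closed disc or punctured disc in $U/H$. It lifts to a Jordan domain whose stabilizer is trivial or parabolic cyclic. In the parabolic case, the fixed point will always lie also on the boundary of a round component of $\Omega(H)$ other than $U$. Two sockets \emph{fit} if, after a M\"obius conjugation, they have complementary lifts with the same stabilizer. The \emph{body} of a piece with finitely many disjoint sockets is $U/H$ with the interiors of the sockets removed.

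We use the Klein--Maskit combination theorems \cite[VII.C.2, VII.E.5]{M} in the following form. Suppose finitely many pieces are joined into a connected graph by matching pairs of sockets that fit. Then the fundamental group of the resulting graph of groups acts as a Kleinian group $G$, the \emph{combination} of the pieces, with these properties.
\begin{itemize}
\item $G$ has an invariant component $\Omega$, and $\Omega/G$ is the union of the bodies. The other components of $\Omega(G)$ are the translates of the other components of the pieces.
\item Each point outside $\Omega$ either lies in a translate of some $\Chat\setminus U$, or is the only point enclosed by an infinite nested sequence of lifts of socket boundaries.
\item If the pieces are geometrically finite, so is $G$. Its Kleinian manifold is glued from theirs along discs and annuli that span the sockets.
\end{itemize}

Now let $f$ be a uniformization of a surface $S$ with finitely many cusps. Let $\cM\cup\cN$ be a finite family of disjoint simple closed curves in $S$, with $\rho$ trivial on the curves of $\cM$ (the \emph{meridians}) and parabolic on those of $\cN$ (the \emph{nodes}). Each lift to $\Omega$ of one of these curves is a Jordan curve, once we add the parabolic fixed point in the case of a node. For a component $A$ of $S\setminus(\cM\cup\cN)$, take a component of its preimage in $\Omega$, with stabilizer $F_A$. Let $U_A$ be the domain obtained from it by filling in the discs cut off by its boundary curves.

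\begin{definition}
We call $f$ a \emph{Koebe uniformization} if, for every $A$, either $(F_A,U_A)=(\{1\},\Chat)$, or $U_A$ is a round disc on which $F_A$ is a torsion-free Fuchsian group of the first kind. The open discs complementary to the round discs $U_A$, and their translates, are the \emph{bottom discs}.
\end{definition}

In this case $G$ is the combination of the pieces $(F_A,U_A)$, since both define the same projective structure on $S$. Hence $\ker\rho$ is normally generated by $\cM$, and the bottom discs are the components of $\Omega(G)$ other than $\Omega$. A combination of Koebe uniformizations is again a Koebe uniformization.

\begin{lem}\label{sibner}
Let $S'$ have a Koebe uniformization, and let $h:S'\to S$ be $K$-quasiconformal. Then a $K$-quasiconformal map of $\Chat$ conjugates it to a Koebe uniformization of $S$, with the curves carried over by $h$.
\end{lem}

\begin{proof}
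Lift the Beltrami coefficient of $h$ to $\Omega$. The images of $\Omega$ under the group generated by the reflections in the bottom discs are disjoint. Extend the coefficient invariantly to these images, and by zero elsewhere. A solution of the Beltrami equation conjugates $G$ to a M\"obius group and each reflection to a reflection. So the bottom discs stay round.
\end{proof}

The next lemma lets us exchange one piece for a nearby one.

\begin{lem}\label{replace}
Let $f_n\to f$ be uniformizations of $S$. Suppose each $f_n$ is a combination in which one piece $(H_n,U_n)$ has a fixed body $A\subset S$. Let $(H_n',U_n')$ be pieces, and let $h_n:U_n/H_n\to U_n'/H_n'$ be quasiconformal diffeomorphisms with maximal dilatations tending to $1$. Suppose that the two developing maps of $A$, one into $U_n$ and one through $h_n$ into $U_n'$, converge locally in $C^1$ to the same limit. Then for large $n$ we can substitute $(H_n',U_n')$ for $(H_n,U_n)$, and the resulting uniformizations approximate $f$.
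\end{lem}

\begin{proof}
Consider a boundary curve of $A$. Its two holonomies are both trivial, or are both parabolic with the same parabolic limit. So they are conjugate by M\"obius transformations $m_n\to\mathrm{id}$. On a collar of the curve, $h_n$ is $C^1$-close to the map induced by $m_n$. Using a cutoff function, alter $h_n$ in the collar so that it equals this map near the curve.

We obtain embeddings of $A$ with maximal dilatations tending to $1$. The complement of the image consists of discs and punctured discs, which lift to M\"obius images of the old lifted sockets. They therefore fit the same neighbours as before. Extend the embedding by the identity on the other bodies. On any given lift of one of the other bodies, the new and old developing maps differ by a M\"obius transformation that tends to the identity. On any given lift of $A$ they have the same limit.
\end{proof}

At a lift of a node two bottom discs are tangent. Choose a coordinate $\zeta$ in which the node acts by $\zeta\mapsto\zeta+1$ and the two discs are $\{\im\zeta<0\}$ and $\{\im\zeta>h\}$. We call $h$ the \emph{gap} of the node.

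\begin{lem}\label{meshlem}
Let $f$ be a Koebe uniformization with $f(0)=\infty$. If all gaps are at least $4$ and all bottom discs have diameter at most $\varepsilon$, then $\mesh(f)\le5\varepsilon$.
\end{lem}

\begin{proof}
Join two bottom discs if they meet at a lift of a node. This gives a forest, whose trees we call clusters. Lifts of meridians are loops in $\Omega$. So, by the description of $\Chat\setminus\Omega$ above, each component of $\Chat\setminus\Omega$ is a point or lies in the closure of a cluster.

By Shimizu's lemma, the horodiscs of height $1$ at the cusps of a Fuchsian piece are disjoint. By induction on the distance in the tree, it follows that in the coordinate $\zeta$ the whole branch of the cluster that starts with $\{\im\zeta>h\}$ lies in the closed disc $E=\{\im\zeta\ge h-1\}$.

Let $D$ be a largest disc of a cluster. At one of its nodes, write $D=\{\im\zeta<0\}$, and let $t\in(0,h)$ be the value of $\im\zeta$ at the point $\infty\in\Omega$. The Euclidean diameters of $D$ and of its neighbour are $c/t$ and $c/(h-t)$ for some $c>0$, so $t\le h/2$. Therefore
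\[
\diam E=\frac{c}{h-1-t}\le\frac{2c}{t}=2\diam D .
\]
Every branch at $D$ lies in such a disc $E$ tangent to $D$. So the cluster has diameter at most $5\diam D$.
\end{proof}

\section{Pinching curves with small effect}\label{pinching}

In this section $S=\Delta/\Gamma$ is of the first kind and of infinite area, with finitely many cusps and no other planar ends. Let $o\in S$ be the image of $0$. For $x\in S$ and a curve or family of curves $c$, put
\[
P(x)=\sum_{z\mapsto x}e^{-2d(0,z)},\qquad \lambda(c)=\int_cP\,ds .
\]
The orbit $\Gamma0$ is uniformly separated, so $\sum_\gamma e^{-\frac32d(z,\gamma0)}$ is bounded independently of $z$. Hence, with $C$ depending only on $S$ and $o$,
\begin{equation}\label{P}
P(x)\le Ce^{-d(o,x)/2},\qquad P(x)\le e^{2d(x,y)}P(y),\qquad\int_SP\,dA<\infty .
\end{equation}

\begin{prop}\label{pinch}
Let $\cN$ be a finite family of disjoint simple closed geodesics that avoid $o$. Then $S$ has a Koebe uniformization $f$ with nodes $\cN$ and no meridians. Normalize it so that the piece containing $o$ has $U=\Delta$, with $f(0)=0$ and $f'(0)>0$. Then $f$ tends to the identity as $\lambda(\cN)\to0$.
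\end{prop}

\begin{proof}
Attach punctured discs to the components of $S\setminus\cN$, and uniformize the results by Fuchsian groups. Small horodiscs at the new cusps are sockets that fit. The combination is a Koebe uniformization of a surface quasiconformally equivalent to $S$, and Lemma \ref{sibner} gives $f$. There are no meridians, so $f:\Delta\to\Delta$ is univalent.

For a lift $\alpha\subset\Delta$ of a node, let $I_\alpha\subset\partial\Delta$ be the arc that $\alpha$ separates from $0$. Let $D_\alpha$ be the bottom disc of the region just beyond $\alpha$. The discs $D_\alpha$ are disjoint and lie in $\Delta$, so $\sum(\diam D_\alpha)^2\le4$. Also, with absolute constants,
\[
\sum_\alpha|I_\alpha|^2\le C_1\sum_\alpha e^{-2d(0,\alpha)}\le C_2\sum_\alpha\int_\alpha e^{-2d(0,z)}\,ds=C_2\lambda(\cN).
\]

Suppose the radius to $e^{i\theta}$ crosses $\alpha_1,\alpha_2,\dots$ in this order. The discs $D_{\alpha_k}$ form a chain of tangent discs that starts at $\partial\Delta$. If the chain is infinite, it converges to the point enclosed by the nested curves $f(\alpha_k)$, and so does $f$ along the radius. If it is finite, the radius ends in one region, and $f$ can accumulate along it only on the boundary circle of that region's bottom disc. In both cases the radial limit, where it exists, satisfies
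\[
1-|f(e^{i\theta})|\le\sum_{\alpha:\,e^{i\theta}\in I_\alpha}\diam D_\alpha .
\]
By the Cauchy--Schwarz inequality, the mean $m$ of $1-|f|$ on $\partial\Delta$ is at most $(C_2\lambda(\cN))^{1/2}$.

Put $a=f'(0)$. By Koebe's growth theorem, $a/4\le|f(z)/z|\le1$. On $[a/4,1]$ convexity gives $-\log x\le\frac43(1-x)\log(4/a)$. The mean value property of $\log|f(z)/z|$ now yields
\[
\log(1/a)\le\tfrac43\,m\log(4/a).
\]
Thus $a\to1$ as $m\to0$, and $f\to\mathrm{id}$ by the Schwarz lemma.
\end{proof}

\begin{lem}\label{straight}
Let $c$ be a closed curve made of $n$ geodesic segments and homotopic to a closed geodesic $c^*$. Then $\lambda(c^*)\le C(n)\lambda(c)+\max_{c^*}P$.
\end{lem}

\begin{proof}
This is clear if $c^*$ has length less than $1$. Otherwise lift $c$ and $c^*$ to curves in $\Delta$ invariant under the same $g\in\Gamma$, and let $p$ be a vertex of the lift of $c$. The segment from $g^{-2}p$ to $g^3p$ passes within a universal distance of every point of one period of the axis. Since triangles are thin, this segment stays within a distance depending only on $n$ of the lift of $c$.

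So in the annulus $\Delta/\langle g\rangle$, there is $r=r(n)$ such that every ball of radius $r$ centred on $c^*$ contains at least unit length of $c$. The balls centred at a maximal $1$-separated subset of $c^*$ have overlap bounded in terms of $r$. Now apply the second inequality in \eqref{P} and sum over these balls.
\end{proof}

\begin{prop}\label{cheap}
Let $L\subset S$ be compact and let $\eta>0$. There is a connected subsurface $Z$ of finite area with geodesic boundary, and a component $\delta$ of $\partial Z$, with the following properties.
\begin{enumerate}
\item The interior of $Z$ contains $L$, $o$ and all the cusps. Every component of $S\setminus Z$ has infinite area.
\item For infinitely many $j$, the closure of $S\setminus Z$ contains a compact subsurface $X_j$ of genus $j$, bounded by $\delta$ and one other geodesic $\delta_j'$. It has a pants decomposition such that the family $\cN_j$, consisting of $\partial Z$, $\delta_j'$ and the pants curves, satisfies $\lambda(\cN_j)<\eta$.
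\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choice of $Z$.} Fix a large $r$. Among the subsurfaces that satisfy (1) and contain the ball $B(o,r)$, choose $Z$ with boundary length within $1$ of the infimum. We claim that the collars of width $1/4$ on the outer side of $\partial Z$ are embedded and disjoint.

If not, there is a simple arc outside $Z$ that is orthogonal to $\partial Z$ and has length $w\le1/2$. Add to $Z$ the pair of pants determined by this arc, and then any complementary components of finite area. We use the hexagon and pentagon formulas \cite[Ch.~2]{Bu}. If the arc joins distinct curves of lengths $a$ and $b$, they are replaced by a curve of length $c$ with
\[
\cosh\tfrac c2\le\sinh\tfrac a2\sinh\tfrac b2\,(\cosh w-1).
\]
If it divides one curve into arcs of lengths $c_1$ and $c_2$, the new curves have lengths $a_i$ with $\cosh\frac{a_i}2=\sinh\frac w2\sinh\frac{c_i}2$. In either case the boundary length drops by more than $1$, a contradiction.

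By \eqref{P} and the claim, $\lambda(\partial Z)\le C\int_{S\setminus B(o,r)}P\,dA$. This tends to $0$ as $r\to\infty$.

\emph{Distant handles.} Fix $j$. We construct geodesic subsurfaces $X^0$ of genus $j$, with one boundary curve $\beta$, that lie outside any given finite-area geodesic subsurface and have pants decompositions of arbitrarily small total $\lambda$-length, including $\beta$.

Consider the Dirichlet polygon centred at $0$. For each pair of sides, join two paired interior points to $0$ by radii. This gives simple loops at $o$, each made of two minimizing geodesics. The loops meet only at $o$, and they generate $H_1(S)$. Given a large $t$, discard the finitely many loops of length at most $2t+2$. Divide the directions at $0$ into finitely many sectors of angle at most $e^{-t}$, and sort the loops according to the sectors that contain their two ends.

The intersection form of $S$ has infinite rank. So its restriction to some pair of classes, possibly equal, has infinite rank. Choose $8j+6$ loops from each of these two classes with nonsingular intersection matrix. At most four sectors are involved. In each of them, join the points at distance $t$ on the two extreme chosen radii by a geodesic segment. It has length at most $1$, and by convexity it lies in the polygon. Delete the parts of the radii between $0$ and these segments.

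The result is a graph embedded in $S\setminus B(o,t-1)$. Its edges are geodesic segments, and their number is bounded in terms of $j$. By \eqref{P} its $\lambda$-length is at most $C(j)e^{-t/2}$. It has at most four components, and its homology has corank at most $3$ in that of the chosen loops. So the intersection form has rank at least $8j$ on the graph, and rank at least $2j$ on one component.

A regular neighbourhood of this component contains a subsurface of genus $j$ with one boundary curve. Only finitely many ribbon graphs can occur. Hence we can choose this subsurface and a pants decomposition of it so that every curve is homotopic to an edge path with at most $n(j)$ edges. Let $X^0$ be the geodesic representative of the subsurface.

For large $t$ the component lies outside any given geodesic subsurface of finite area, because it is connected, distant from $o$, and not contained in a cusp. Then so does $X^0$. By Lemma \ref{straight} and \eqref{P}, the $\lambda$-lengths of its curves tend to $0$ as $t\to\infty$.

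\emph{Joining $X^0$ to $Z$.} Take a minimizing geodesic from $o$ to $X^0$. Let $a$ be the part of it after it last leaves $Z$, say through the curve $\delta$. By \eqref{P}, $\lambda(a)\le Ce^{-r/2}$. Let $X_j$ be the union of $X^0$ and the pair of pants determined by $\delta\cup a\cup\beta$. Its new boundary curve $\delta_j'$ is homotopic to $\delta a\beta a^{-1}$. So Lemma \ref{straight} gives
\[
\lambda(\delta_j')\le C\big(\lambda(\partial Z)+\lambda(\beta)+e^{-r/2}\big),
\]
with $C$ independent of $j$ and $r$. Choose $r$ large first, and then $t$ large depending on $j$. The same curve $\delta$ occurs for infinitely many $j$.
\end{proof}

\section{Circle packings and blocks}\label{blocks}

Let $Z$ be a hyperbolic surface of finite area with at least one cusp. We call a finite circle packing of $Z$ \emph{good} if it has the following form. Each cusp lies in an interstice that is a punctured monogon, bounded by a circle tangent to itself. Different cusps use different circles. All other interstices are triangles.

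When a cusp is normalized to be $\zeta\mapsto\zeta+1$ on the upper half-plane, its circle lifts to a chain of circles of diameter $1$ centred on a line $\im\zeta=y$. We call $y$ the \emph{height} of the cusp, and we require also that $y\ge5$.

The following is a variant of the density theorems of Brooks \cite{Br} and of Bowers and Stephenson \cite{BoS}. We prove it because we need the monogons.

\begin{lem}\label{pack}
There are surfaces $Z_l\to Z$ in Teichm\"uller space that carry good packings, such that the lifts of the points of tangency become dense in $\Delta$ as $l\to\infty$.
\end{lem}

\begin{proof}
By Belyi's theorem \cite{Be}, closed surfaces glued from equilateral triangles are dense in each moduli space. By a diagonal argument, we may assume that $Z$ is such a surface with finitely many points removed. Subdivide each triangle into $l^2$ triangles.

At each puncture take a small triangle $abc$ whose closure contains it, and replace its interior by the following triangulated punctured disc. There are vertices $a_0,a_1,\dots$, each carrying a loop around the puncture. The vertex $a_0$ is joined once to $b$, once to $c$, and twice to $a$. Each $a_i$ is joined twice to $a_{i+1}$. Beyond $a_0$ this is the hexagonal lattice modulo a unit translation.

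Make all triangles equilateral, and call the resulting surface $E_l$. There are uniformly quasiconformal maps $Z\to E_l$ that are conformal outside neighbourhoods shrinking to the punctures.

The lifted triangulation of the universal cover is simplicial, and its degree is bounded independently of $l$. By \cite{BeS}, it is the nerve of a locally finite circle packing that fills the plane or the disc, unique up to conformal automorphisms. So the non-abelian free group $\pi_1(Z)$ acts on this packing, which must therefore fill the disc. Let $Z_l$ be the quotient. Map $E_l$ to $Z_l$ by sending each triangle barycentrically to the geodesic triangle spanned by the centres of its circles.

We use two results of Rodin and Sullivan \cite{RS}. By the ring lemma, adjacent radii have bounded ratio, so these maps are uniformly quasiconformal. By the hexagonal packing lemma, the ratio tends to $1$ at vertices surrounded by many hexagonal generations. So the dilatation tends to $1$ away from the punctures and the original vertices.

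Thus the maps $Z\to Z_l$ are uniformly quasiconformal, and their Beltrami coefficients tend to $0$ almost everywhere. Their normalized lifts converge to the identity. Hence $Z_l\to Z$, and the points of tangency become dense. Finally, the circles $a_i$ go out the cusp. Keep those with $i\le i_0$, where $i_0$ is so large that the height is at least $5$.
\end{proof}

In a hyperbolic $3$-manifold with totally geodesic boundary, consider a rank one cusp between two boundary surfaces. Normalize it to be $\zeta\mapsto\zeta+1$. Its \emph{width} is the Euclidean distance between the two vertical boundary planes. Widths add when such cusps are glued side by side.

\begin{prop}\label{block}
Let $\Sigma^+$ be a compact surface with one boundary curve. Suppose it is cut by disjoint curves, called nodes, into parts that carry finite-area hyperbolic structures with good packings. Then there is a hyperbolic $3$-manifold $M$ of finite volume with totally geodesic boundary, with these properties.
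\begin{enumerate}
\item As a compact manifold, $M$ is the double of $\Sigma^+\times[0,1]$ along finitely many disjoint discs in $\Sigma^+\times\{0\}$. So $\partial M$ consists of $\Sigma^+=\Sigma^+\times\{1\}$, its mirror copy $\Sigma^*$, and a connected middle surface $W$ with two boundary curves.
\item The cusps of $M$ correspond to the nodes of $\Sigma^+$ and $\Sigma^*$, to $\partial W$, and to a pants decomposition of $W$. The parts of $\Sigma^+$ carry the given structures.
\item The cusps at the nodes and at $\partial W$ have width at least $5$.
\end{enumerate}
Adding a circle in a triangular interstice increases the genus of $W$ by one.
\end{prop}

\begin{proof}
Write one part as $D/F$, with $D$ a round disc, and lift the packing to $D$. Call its discs white. For each triangular interstice, take the disc whose boundary passes through its three vertices. For each monogon, take the horodisc $\{\im\zeta>y\}$. Call these discs black. Black discs have disjoint interiors, they cross white discs at right angles, and together the closed discs cover $D$.

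From the half-space of $\mathbb H^3$ over $D$, remove the open half-spaces over all white and black discs, and divide by $F$. Normal projection to the boundary plane shows that the result is the product of the given part with an interval. One side is totally geodesic and isometric to $D/F$. The other is checkered by white ideal polygons, black ideal triangles and black punctured monogons, which meet at right angles. The cusp between $D/F$ and a black monogon has width $y$.

For each node, glue together the two black monogons on its two sides by an isometry; all punctured monogons are isometric. The two white faces adjacent to them merge into one totally geodesic disc. After these gluings we have $\Sigma^+\times[0,1]$, and the white faces are disjoint discs in $\Sigma^+\times\{0\}$. Let $M$ be the double along the white faces.

Since the angles are right angles, $M$ has totally geodesic boundary. Each black triangle doubles to a thrice-punctured sphere, and so does the one remaining monogon, which lies at $\partial\Sigma^+$. These spheres form the pants decomposition of $W$. If there are $w$ white discs, then $W$ has genus $2\,\mathrm{genus}(\Sigma^+)+w-1$.
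\end{proof}

\section{Schottky uniformization I: Reducing the mesh}\label{step}

From now on $R=\Delta/\Gamma$ is of infinite genus and of the first kind, with no planar ends. Consider a Koebe uniformization of $R$ with meridians $\cM$ and nodes $\cN$. Its \emph{compact part} $K$ is the union of the closures of the relatively compact components of $R\setminus(\cM\cup\cN)$. Let $B$ be the surface obtained from $R$ by cutting along $\cM$ and attaching discs.

\begin{definition}
The uniformization is \emph{regular} if the following hold.
\begin{itemize}
\item $K$ is connected or empty, and contains $\cM$ in its interior.
\item Every compact component of $B$ is a sphere.
\item Every other component of $B$ consists of one unbounded component $Y$ of $R\setminus(\cM\cup\cN)$, with a compact surface with connected boundary, called a \emph{cap}, attached along each boundary curve of $Y$.
\end{itemize}
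\end{definition}

Here and below, unbounded means not relatively compact. The Fuchsian uniformization, with $\cM=\cN=\emptyset$, is regular.

We need two further results on finitely generated groups.

\smallskip
\noindent\emph{Dehn filling} (\cite[Theorem 1.3]{FPS}; see also \cite{BO}). Let $\widehat N$ be a geometrically finite hyperbolic $3$-manifold, possibly with rank one cusps. On some of its rank two cusps choose slopes whose normalized lengths tend to infinity. Then the filled manifolds eventually have geometrically finite structures with the same remaining cusps and the same conformal boundary. Their thick parts are bilipschitz to that of $\widehat N$ with constants tending to $1$. In particular, the induced representations of $\pi_1(\widehat N)$ converge, after conjugation, to the holonomy of $\widehat N$.

\smallskip
\noindent\emph{Kra's theorem} \cite{Kr}. On an analytically finite hyperbolic surface, a projective structure whose Schwarzian derivative is a cusp form is determined by its holonomy. This applies to uniformizations, because near a puncture they induce a conformal embedding into the quotient of $\mathbb C$ by a translation.

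\begin{prop}\label{induct}
Let $f$ be a regular uniformization of $R$ with $f(0)=\infty$. Let $L\subset R$ be compact and let $\varepsilon>0$. Every neighbourhood of $f$ contains a regular uniformization $f'$ of $R$ with $f'(0)=\infty$, meridians $\cM'$ and compact part $K'$, such that:
\begin{enumerate}
\item $\mesh(f')\le31\varepsilon$;
\item $K'\supset K\cup L$;
\item $\cM'\supset\cM$, and the new meridians lie in the unbounded components of $R\setminus\cM$;
\item the unbounded components of $R\setminus\cM'$ are disjoint from $K$.
\end{enumerate}
\end{prop}

\begin{proof}
We make a finite number of modifications. Each is a term of a sequence that approximates the preceding uniformization, so it can be taken as small as we wish. The conformal structure of $R$ is restored at the end.

Let $D_1,\dots,D_s$ be the bottom discs of $f$ of diameter at least $\varepsilon$. There are finitely many, since bottom discs are disjoint and lie in a bounded set. Using Lemma \ref{pack}, fix a once-punctured torus $T$ with a good packing.

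\smallskip
\emph{Step 1: Packing the caps.} Every Fuchsian piece of finite area belongs to a cap and has a cusp. By Lemmas \ref{pack} and \ref{replace}, we may replace it by a nearby Fuchsian piece whose bottom surface has a good packing.

\smallskip
\emph{Step 2: Pinching.} Let $Y$ be an unbounded component of $R\setminus(\cM\cup\cN)$. We treat each such component in the same way. Normalize $U_Y=\Delta$, and apply Proposition \ref{cheap} to $S=U_Y/F_Y$ with a small $\eta$. We take $Z$ to contain $L\cap Y$ and the sockets of $Y$. Let $\delta=\delta_1,\delta_2,\dots,\delta_k$ be the boundary curves of $Z$.

Let $\Sigma\subset B$ be the compact surface obtained from $Z$ by replacing its sockets with the caps. Let $\Sigma^+$ be obtained from $\Sigma$ by attaching a copy $T_i$ of $T$ along $\delta_i$ for each $i\ge2$. Then $\partial\Sigma^+=\delta$. The nodes of $\Sigma^+$ are the old nodes in $\Sigma$, together with $\delta_2,\dots,\delta_k$.

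Let $f_j:\Delta\to\Delta$ be the uniformization of $S$ with nodes $\cN_j$ given by Proposition \ref{pinch}. Along a subsequence, $f_j$ converges to a univalent map $f_\infty$, which is close to the identity if $\eta$ is small. The Fuchsian groups of the pieces with body $Z$ then converge to a discrete faithful representation with parabolic peripheral elements. So the corresponding surfaces converge in Teichm\"uller space, say to $Z_\infty$.

Take packed surfaces $Z_l\to Z_\infty$ from Lemma \ref{pack}. For each $l$, all parts of $\Sigma^+$ now have good packings, and Proposition \ref{block} gives a block with middle surface $W$. Only now do we choose $j=j(l)$. We take it in the subsequence, at least as large as the genus of $W$, and tending to infinity with $l$. By adding circles we make the genus of $W$ equal to $j$.

By Lemma \ref{replace}, we can substitute the piece $Z_l$ for the piece of $f_{j(l)}$ with body $Z$, and the results approximate $f_\infty$. Letting $\eta\to0$, with $l$ large enough for each $\eta$, we obtain Koebe uniformizations that approximate the Fuchsian uniformization of $S$. By Lemma \ref{replace} again, we can substitute one of them for $(F_Y,U_Y)$. Write $X=X_j$ and $\delta'=\delta_j'$ for the chosen $j$, and $M$ for the block.

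Each $D_i$ is the bottom disc of a piece in a cap, or of a piece $Y$. After Steps 1 and 2 it is approximated by the bottom disc of the corresponding packed piece, which in the second case has body $Z$. We choose the packings so fine that
\begin{equation}\label{dense}
\text{each point of each $D_i$ is within $\varepsilon/2$ of a lifted point of tangency.}
\end{equation}

\smallskip
\emph{Step 3: Gluing.} The bounded bodies now form a connected compact surface $K'$. It is the union of $K$ and the parts of $R$ in the surfaces $Z$ and $X$, so (2) holds. The combination of the corresponding pieces is a geometrically finite group $G_0$. It uniformizes an analytically finite surface $S_0$, which is $K'$ with sockets attached. The whole group is the combination of $G_0$ with the unbounded pieces.

Remove from $\mathbb H^3/G_0$ the open half-spaces over the bottom discs. The result $N_0$ has conformal boundary $S_0$ and totally geodesic boundary. As a compact manifold, it is the compression body obtained from $K'\times[0,1]$ by attaching $2$-handles along $\cM$ and filling in spheres. Its inner boundary is the disjoint union of the surfaces $\Sigma\cup X$. Its cusps are the nodes of the inner boundary and the vertical annuli over $\partial K'$.

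Choose a homeomorphism $X\to W$ that takes $\delta$ to $\partial\Sigma^+$ and $\delta'$ to $\partial\Sigma^*$. After composing with a high power of a pseudo-Anosov map, we may assume that the pants decompositions of $X$ and $W$ have no curve in common. Put one decomposition on each side of $X\times[0,1]$. Together with $\partial X\times[0,1]$, they define a pared manifold. By Thurston's hyperbolization theorem \cite{K}, it has a geometrically finite structure. Let $V$ be its convex core. The boundary of $V$ consists of thrice-punctured spheres, so it is totally geodesic.

Now glue by isometries:
\begin{itemize}
\item the parts of $\Sigma\subset\partial N_0$ to the corresponding parts of $\Sigma\subset\Sigma^+\subset\partial M$;
\item the pants of $X\subset\partial N_0$ to one side of $V$;
\item the pants of $W\subset\partial M$ to the other side of $V$.
\end{itemize}
Do this for every $Y$. We obtain a complete geometrically finite manifold $\widehat N\supset N_0$ with conformal boundary $S_0$. Its totally geodesic boundary consists of the parts of the surfaces $\Sigma^*$ and the tori $T_i$.

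Rank one cusps close up into rank two cusps at the nodes inside $\Sigma$, at $\delta$, and at the pants curves of $X$ and of $W$. The remaining rank one cusps are the nodes of $\Sigma^*$, the cusp $\delta'$ joining $S_0$ to $\Sigma^*$, and the cusps $\delta_i$ joining $S_0$ to $T_i$ for $i\ge2$. Each of these contains a cusp of $M$ of width at least $5$.

\smallskip
\emph{Step 4: Filling.} Each rank two cusp of $\widehat N$ is the neighbourhood of a curve on one of the gluing surfaces $\Sigma\cup X$ and $W$. Fill it along the slope $1/n$ in the framing given by that surface. This amounts to changing the gluing by the $n$-th power of a Dehn twist. Since $V$ is a product, the filled manifold $N_n$ is obtained by gluing each $M$ to $N_0$ by a homeomorphism
\[
\psi_n:\Sigma\cup X\longrightarrow\Sigma\cup W .
\]
This map takes $X$ to $W$, and on $\Sigma$ it is a product of twists about nodes.

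Apply the filling theorem to the double of $\widehat N$ along its totally geodesic boundary, with symmetric slopes. By Marden's rigidity theorem \cite{Ma}, the reflection of the filled double is realized by an isometry. So, for large $n$, the manifold $N_n$ is geometrically finite with totally geodesic boundary and conformal boundary $S_0$. The induced representations of $\pi_1(\widehat N)$ converge to the holonomy of $\widehat N$. Let $G_n$ be the group of $N_n$.

\smallskip
\emph{Step 5: The new meridians.} Join the caps by bands to obtain a subsurface $\Sigma_0\subset\Sigma$ with connected boundary that contains all the caps in its interior. It is empty if there are no caps. The nodes inside $\Sigma$ lie in $\Sigma_0$, so $\psi_n$ preserves $\Sigma_0$.

Cut $M$ along its white discs, whose boundaries lie in $W$. This separates it into $\Sigma^*\times[0,1]$ and $\Sigma^+\times[0,1]$. Next join each $T_i$ to $\partial\Sigma^+$ by an arc, with the arcs disjoint from each other and from $\Sigma_0$. The frontier of a regular neighbourhood of $T_i$ and its arc is a proper arc of $\Sigma^+$ that cuts off a copy of $T_i$. Further arcs cut the rest of $\Sigma^+$ into a disc. The products of all these proper arcs with $[0,1]$ can be isotoped off the white discs.

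Thus we have disjoint discs in $M$, with boundaries in $\Sigma\cup W$, that cut $M$ into a ball and products over $\Sigma^*,T_2,\dots,T_k$. These products are disjoint from $\Sigma_0$.

Pull the boundary curves back by $\psi_n$ to $\Sigma\cup X\subset B$. The discs attached in forming $B$ that meet $\Sigma\cup X$ lie in $\Sigma_0$. Isotope the curves off these discs, so that they become curves in $K'$. Let $\cM'$ consist of $\cM$ and these curves. Then $N_n$ is a compression body with outer boundary $K'$, meridians $\cM'$, and inner boundary the surfaces $\Sigma^*$ and $T_i$. Conditions (3) and (4) hold.

As new nodes, take $\partial K'$ and the nodes of the surfaces $\Sigma^*$, carried to $K'$ by the product structure. Compressing $R$ along $\cM'$ gives spheres, together with the components of $R\setminus K'$ capped by the surfaces $\Sigma^*$ and $T_i$. This is the topological condition for regularity.

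Since $\pi_1(S_0)\to G_n$ is onto, $G_n$ gives a uniformization of $S_0$. We check that it is a Koebe uniformization. Let $A$ be a component of the complement in $S_0$ of the meridians and the new interior nodes. The group $F_A$ is either trivial or the Fuchsian group of a totally geodesic boundary component of $N_n$. The domain $U_A$ lies in $\Omega(F_A)$. Its quotient is $A$ with discs and punctured discs attached, so it is analytically finite, and its punctures are parabolic. Therefore $U_A$ is a whole component of $\Omega(F_A)$, that is, the sphere or a round disc.

These uniformizations of $S_0$ omit three convergent sequences of fixed points with distinct limits, so they form a normal family. Any limit is equivariant for the non-elementary group $G_0$, hence is non-constant. By Lemma \ref{closed} and Kra's theorem, it is the original uniformization of $S_0$. So Lemma \ref{replace}, with $h_n$ the identity, lets us substitute $G_n$ for $G_0$. We obtain regular uniformizations $f_n$ of surfaces close to $R$, which we normalize by $f_n(0)=\infty$.

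\smallskip
\emph{Step 6: The mesh.} As $n\to\infty$, the gap of each new node converges to a number that is at least the width of the corresponding cusp of $M$. So all gaps are at least $4$ for large $n$.

Every point outside $D_1\cup\dots\cup D_s$ is within $\varepsilon$ of the closure of $f(\Delta)$. So there is a compact set $Q\subset f(\Delta)$, containing a neighbourhood of $\infty$, such that every such point is within $2\varepsilon$ of $Q$. If all our modifications are small enough, then $Q\subset f_n(\Delta)$.

The points of tangency in \eqref{dense} are parabolic fixed points of $\pi_1(\widehat N)$ and of its conjugates by the group obtained in Step 2. Finitely many of them suffice for \eqref{dense}, after $\varepsilon/2$ is slightly increased. By the convergence in Steps 4 and 5, these are limits of limit points of the groups of the $f_n$. So, for large $n$, every point of every $D_i$ is within $\varepsilon$ of the limit set.

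A bottom disc of $f_n$ avoids both $Q$ and the limit set. It therefore has radius at most $3\varepsilon$. By Lemma \ref{meshlem}, $\mesh(f_n)\le30\varepsilon$.

Finally, Lemma \ref{sibner} turns $f_n$ into a regular uniformization $f'$ of $R$ itself. The quasiconformal map involved has maximal dilatation as close to $1$ as we wish. After normalization it is uniformly close to the identity. Hence $f'$ lies in the given neighbourhood, and $\mesh(f')\le31\varepsilon$.
\end{proof}

\section{Schottky uniformization II: Passing to the limit}\label{limit}

\begin{thm}\label{main}
Let $R=\Delta/\Gamma$ be of infinite genus with no planar ends. If $\Gamma$ is of the first kind, then every neighbourhood of the identity map of $\Delta$ contains a uniformization $f$ of $R$ whose group $G$ is a Schottky group, with $\Omega(G)=f(\Delta)$ and $\diam(C_i\cup C_i')\to0$. If $\Gamma$ is of the second kind, then $R$ is not quasiconformally equivalent to $\Omega(G)/G$ for any Schottky group $G$.
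\end{thm}

\begin{proof}
Suppose that $\Gamma$ is of the first kind. After a M\"obius transformation, we may start with the Fuchsian uniformization $f_0(z)=1/z$. Apply Proposition \ref{induct} repeatedly. We obtain regular uniformizations $f_n$, with meridians $\cM_n$ and with compact parts $K_n$ that exhaust $R$, such that $\mesh(f_n)<1/n$.

By Lemma \ref{closed}, $f_n$ has a closed neighbourhood in which every uniformization with a pole at $0$ has mesh less than $1/n$. Choose these neighbourhoods to be nested, to have diameters tending to $0$, and to lie in a given small neighbourhood of $f_0$. Then the $f_n$ converge to a uniformization $f$ with $\mesh(f)=0$. Put $\Omega=f(\Delta)$, $G=\rho(\Gamma)$ and $E=\Chat\setminus\Omega$. The set $E$ is totally disconnected.

Let $\cM=\bigcup\cM_n$. By Lemma \ref{closed}, $\ker\rho$ is normally generated by $\cM$. By parts (3) and (4) of Proposition \ref{induct}, no curve added after stage $n+1$ meets $K_n$. Moreover, the components of $R\setminus\cM_{n+1}$ that meet $K_n$ are relatively compact and planar, and they are never cut again. So $\cM$ is locally finite, and it cuts $R$ into compact planar surfaces. The dual graph is connected and locally finite, and $G$ is its fundamental group.

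Choose a normal spanning tree of this graph \cite[Theorem 8.2.4]{D}. This is a rooted spanning tree in which the two ends of every edge of the graph lie on a common path from the root. Let $c_1,c_2,\dots$ be the curves dual to the edges outside the tree. There are infinitely many, because $R$ has infinite genus.

The surface $R\setminus\bigcup c_i$ is connected and planar. It lifts homeomorphically to a domain $D\subset\Omega$, bounded in $\Omega$ by two lifts $C_i,C_i'$ of each $c_i$. These are paired by free generators $g_i$ of $G$, and the translates of $D$ tile $\Omega$ in the pattern of the Cayley tree. Hence $g_i(\Ext(C_i))=\Int(C_i')$. The lifts of the $c_i$ are locally finite in $\Omega$, so $\cC=\{C_i,C_i'\}$ is admissible.

Let $x\in E$. There are arbitrarily small Jordan domains $U\ni x$ with $\partial U\subset\Omega$, and for each of them $U\cap\Omega$ is connected. Suppose that some such $U$ met only finitely many lifts of the $c_i$. Then for a smaller $U$, the set $U\cap\Omega$ would lie in one tile. It would project homeomorphically onto an unbounded planar domain of $R$ with compact boundary, and $R$ would have a planar end.

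So each $U$ meets infinitely many lifts, of which only finitely many meet $\partial U$. Hence $U$ contains a lift of some $c_i$, together with one of the two discs that it bounds. This disc contains a fixed point of a conjugate of $g_i$, and $U$ meets a tile other than $D$. It follows that $x\in\Lambda(G)$ and that $x\notin\Ext(\cC)^\circ$.

Therefore $\Lambda(G)=E$, and $\Ext(\cC)^\circ=D$ is a fundamental domain. So $G$ is a Schottky group with $\Omega(G)/G=R$.

Let $D^{(m)}$ be the compact part of the closed tile $\overline D\cap\Omega$ that corresponds to the vertices at distance at most $m$ from the root. Since $E$ is totally disconnected, the spherical diameters of the components of $(\overline D\cap\Omega)\setminus D^{(m)}$ tend to $0$ uniformly as $m\to\infty$. Since the tree is normal, $C_i$ and $C_i'$ lie in the same such component for all but finitely many $i$. Hence $\diam(C_i\cup C_i')\to0$.

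The last assertion is \cite[Lemma 7.5]{BM}, and we recall the reason. Being of the first kind is quasiconformally invariant, so it is enough to consider $R=\Omega(G)/G$ with covering map $f:\Delta\to\Omega(G)$. Suppose that $\Gamma$ is of the second kind. Then $f$ is univalent on a small half-disc along an arc of discontinuity of $\Gamma$. Its cluster set on this arc is a connected subset of $\Lambda(G)$, hence a single point. This is impossible for a non-constant meromorphic function.
\end{proof}

\end{document}
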